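# Modular Decomposition of Hypergraphs in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $M$ of vertices of a hypergraph is a *module* if $(A\setminus M)\cup(B\cap M)$ is an edge whenever the edges $A$ and $B$ both meet $M$. This notion includes the modules of coherent systems, the committees of simple games, and the modular sets of monotone Boolean functions. All modules are encoded by the *modular decomposition tree*. Habib, de Montgolfier, Mouatadid and Zou computed this tree in $O(n^3\ell)$ time, where $n$ is the number of vertices and $\ell$ is the sum of the sizes of the edges, and they left open whether linear time is possible. We give a deterministic divide-and-conquer algorithm running in optimal $O(\ell)$ time. As a consequence, a monotone Boolean function given by its prime implicants can be decomposed, and tested for being read-once, in linear time.

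## 1. Introduction

Large set systems are often built from small ones by substituting a set system for an element. The inverse operation has been studied in switching theory [2], reliability theory [6], game theory [24] and the theory of clutters [4]. In each case one looks for a set of elements that acts on the rest of the system as a single element. Such a set is called a *module*. A hypergraph can have exponentially many modules, but they are all represented by one tree of linear size [22].

For the analogous decomposition of graphs, linear-time algorithms have been known since 1994 [12, 20]. For hypergraphs, no such algorithm was known. In this paper, we present a deterministic algorithm that computes the modular decomposition tree of an arbitrary hypergraph in time linear in its size. The edges may have any cardinality and may contain one another.

### 1.1. Related work

Möhring and Radermacher [22] gave a common theory of substitution for set systems, Boolean functions and relations. Möhring [21] reduced the construction of the tree to the computation of the smallest module containing a given set. For a monotone Boolean function with $n$ variables and $m$ prime implicants, Bioch [5] showed how to test one set in $O(mn)$ time and how to compute one smallest module in $O(mn^2)$ time.

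Habib, de Montgolfier, Mouatadid and Zou [17] compared three notions of hypergraph modules and called the present one *standard*. They computed the standard decomposition in $O(n^3\ell)$ time and left the existence of a linear-time algorithm open. To our knowledge, theirs is the best previous bound for arbitrary hypergraphs. The modules of Bonizzoni and Della Vedova [7] are a different notion.

A monotone Boolean function is *read-once* if it has a formula over $\wedge$ and $\vee$ in which every variable occurs once. Golumbic, Mintz and Rotics [16] recognize these functions from their prime implicants in $O(n\ell)$ time. Their method uses the graph joining two vertices that lie in a common edge. This graph can have quadratic size, and it does not determine the modules of the hypergraph.

We use several known ideas.

- The test for separability by ratios of partial derivatives is due to Leontief [19]. It identifies modules with the *mmodules* of a dissimilarity, whose tree structure is described by Carmona, Chepoi, Naves and Préa [9], and earlier, in other terms, in [10, 14].
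- Recursion on the maximal modules avoiding a fixed vertex goes back to Ehrenfeucht, Gabow, McConnell and Sullivan [13]. In [9] these modules form the *copoint partition*. Applied directly, this method needs a dissimilarity matrix that we cannot afford to compute. We use a coarser partition, which can be found in linear time and which halves the size of the recursive instances.
- Orders in which modules are intervals are the factorizing permutations of [8].
- We factor multilinear $0/1$ polynomials, a problem studied in [15, 25]. We do so by recursion on the smaller half, in the manner of the factorization of relations in [23].

### 1.2. Organization of the paper

Section 2 contains the definitions and a lemma on words. In Section 3, we describe modules by polynomials and derive their basic properties. Section 4 provides linear-time subroutines for testing candidate modules, finding twins and factoring. We then distinguish two kinds of modules. The *confined* ones are treated in Section 5 by a graph search. The *repeated* ones are treated in Section 6, where we show that they survive in an instance of half the size. The algorithm is assembled and analyzed in Section 7.

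## 2. Preliminaries

In this section, we fix the terminology and the model of computation.

### 2.1. Hypergraphs and modules

A *hypergraph* $H=(V,E)$ consists of a finite nonempty set $V$ and a set $E$ of nonempty subsets of $V$ covering $V$. Its *size* is $\|H\|=\sum_{A\in E}|A|$, so $|V|,|E|\le\|H\|$. The *degree* of a vertex is the number of edges containing it. A vertex of degree one is *pendant*.

If an edge $A$ meets a set $M\subseteq V$, then $A\cap M$ is a *trace* of $M$ and $A\setminus M$ is a *context* of $M$. A context may be empty.

**Definition 2.1 (Modules).** A nonempty set $M\subseteq V$ is a *module* if the union of any trace of $M$ and any context of $M$ is an edge. A module is *confined* if it has exactly one context, and *repeated* otherwise.

We write $H[M]$ for the hypergraph on $M$ formed by the traces of $M$. Let $\mathcal P$ be a partition of $V$ into modules. The *quotient* $H/\mathcal P$ has vertex set $\mathcal P$, and its edges are the sets $\{K\in\mathcal P: K\cap A\neq\varnothing\}$ for $A\in E$.

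Two sets *overlap* if they intersect and neither contains the other. A family without overlapping members is *laminar*, and we store it as a forest. A module is *strong* if it overlaps no module.

**Definition 2.2 (Module trees).** A *module tree* is a laminar family of modules containing $V$ and all singletons. The *quotient at* a non-singleton member $N$ is the quotient of $H[N]$ by the children of $N$. A module tree is *full* if it contains all strong modules. The *modular decomposition tree* is the module tree consisting of the strong modules.

### 2.2. Algorithms and data structures

We work on a RAM with words of logarithmic length. In every subproblem, the vertices are renumbered consecutively. Given an order on $V$, we write each edge as an increasing word. We use the following standard linear-time tools:

- radix sorting of words [1];
- strong components and topological sorting [26];
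- sorting all suffixes of a set of words, together with a structure that returns the length of the longest common prefix of two suffixes in constant time [3, 18].

To *name* a list of objects is to assign them integers, bounded by the length of the list, so that two objects receive the same integer exactly when they are equal. The next lemma is an offline treatment of the unrooted prefix queries of [11].

**Lemma 2.3.** *Suppose that $q$ words are given, each specified as an edge from which a block of consecutive letters, possibly empty, is deleted. These words can be named in $O(\|H\|+q)$ time.*

*Proof.* Name all prefixes of edges, and rank all suffixes of edges lexicographically, giving equal ranks to equal suffixes. Include the empty word in both cases.

A query word has the form $w=PS$, with $P$ a prefix and $S$ a suffix of an edge. Let $P^*$ be the longest prefix of $w$ that is a prefix of some edge, and write $w=P^*S^*$. Then $S^*$ is a suffix of $S$, hence of an edge. The pair (name of $P^*$, rank of $S^*$) determines $w$ and depends only on $w$. So it suffices to compute these pairs and sort them.

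For each way of cutting an edge as $P'S'$, create the record (name of $P'$, rank of $S'$). Create the analogous record for each query, and radix sort all records. Among the edges $PS'$ starting with $P$, the longest common prefix of $S'$ and $S$ is attained by the nearest such edge record before or after the record of $w$. Two prefix queries therefore give $P^*$ and $S^*$. ∎

### 2.3. The running example

We write edges as strings of digits. Let $Q_0$ be the hypergraph with edges
$$124,\ 125,\ 134,\ 135,\ 234,\ 235,\ 126,\ 136,\ 236,\ 46,\ 56.$$
Let $H_0$ be obtained by adding the vertex $7$ to each of these edges and then adding the edges $78$ and $89$.

Apart from the whole vertex set and the singletons, the modules of $H_0$ are $\{1,2,3\}$, $\{4,5\}$ and $\{1,\dots,6\}$. The first two are repeated. The third is confined, with context $\{7\}$.

## 3. Modules and polynomials

In this section, we identify the modules of a hypergraph with the mmodules of a dissimilarity. This dissimilarity appears only in the proofs and is never computed.

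### 3.1. The dissimilarity of a hypergraph

Regard the vertices as variables. The *polynomial* of a family $R$ of sets is $f_R=\sum_{A\in R}\prod_{x\in A}x$. We write $f=f_E$ and denote partial derivatives by $f_x$ and $f_{xz}$. Note that $f_x\ne0$ and that $f_x$ does not involve $x$. For distinct vertices $x,z$, put
$$d(x,z)=\frac{f_{xz}}{f_xf_z}.$$
Only equalities between these rational functions will matter. Evaluating them at algebraically independent positive reals preserves equalities and non-equalities, and gives a real dissimilarity. Following [9], a set $M$ is an *mmodule* of $d$ if $d(x,z)=d(y,z)$ for all $x,y\in M$ and $z\notin M$.

**Lemma 3.1.** *For a nonempty set $M\subseteq V$, the following are equivalent:*

1. *$M$ is a module;*
2. *$f=k+gh$ for some $g\in\mathbb R[M]$ and $h,k\in\mathbb R[V\setminus M]$;*
3. *for all $x,y\in M$, the ratio $f_x/f_y$ depends only on variables in $M$;*
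4. *$M$ is an mmodule of $d$.*

*Proof.* For (1)⇒(2), take for $g$, $h$ and $k$ the polynomials of the traces, of the contexts, and of the edges missing $M$.

For (2)⇒(1), let $\varnothing\ne T\subseteq M$ and $D\subseteq V\setminus M$. The coefficient of $T\cup D$ in $f$ is the product of the coefficients of $T$ in $g$ and of $D$ in $h$. Hence the edges meeting $M$ are all the unions of a trace and a context.

The implication (2)⇒(3) follows from $f_x=g_xh$.

For (3)⇒(2), write $u$ for the variables in $M$ and $v$ for the others. By (3), the function $\lambda=f_x(u,v)/f_x(u,\mathbf 1)$ is the same for all $x\in M$. The expression using $x$ does not involve $x$, so $\lambda$ involves no variable of $M$. Setting $u=\mathbf 1$ shows that $\lambda$ is a polynomial in $v$. All derivatives of $f-f(u,\mathbf 1)\lambda$ in the variables $u$ vanish, which gives (2).

Finally, $\partial_z(f_x/f_y)=0$ is equivalent to $f_{xz}f_y=f_xf_{yz}$, that is, to $d(x,z)=d(y,z)$. Thus (3)⇔(4). ∎

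For a module $M$, we denote by $g_M$, $h_M$ and $k_M$ the three polynomials chosen in the proof of (1)⇒(2).

The next proposition is known for the mmodules of every dissimilarity [9, Section 3]; see also [10, 14]. By Lemma 3.1, it applies to modules. The *children* of a strong module are its children in the modular decomposition tree.

**Proposition 3.2.**

1. *If two modules overlap, then their union, their intersection, their differences and their symmetric difference are modules.*
2. *Every non-singleton strong module is either* degenerate, *meaning that every nonempty union of its children is a module, or* prime, *meaning that it has at least three children and no union of at least two but not all of them is a module.*
3. *Every module is strong or is a union of children of a degenerate strong module.*

**Corollary 3.3.** *If a strong module $N$ is the disjoint union of two modules, then $N$ is degenerate and both modules are unions of its children.*

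*Proof.* Each of the two modules lies in a child or is a union of children. If one of them were properly contained in a child, then the other would overlap that child. So both are unions of children, and $N$ cannot be prime. ∎

### 3.2. Traces and quotients

**Lemma 3.4.**

1. *Let $M$ be a module and $K\subsetneq M$. Then $K$ is a module (respectively, a strong module) of $H$ if and only if it is one of $H[M]$.*
2. *Let $\mathcal P$ be a partition into modules. A union of classes is a module of $H$ if and only if these classes form a module of $H/\mathcal P$. If $x\in K$ and $y\in K'$ lie in distinct classes, then $d(x,y)$ is obtained from the dissimilarity of $K$ and $K'$ in $H/\mathcal P$ by substituting $g_L$ for each class $L$.*

*Proof.* (1) For $x,y\in M$ we have $f_x/f_y=(g_M)_x/(g_M)_y$, so the claim about modules follows from Lemma 3.1. A strong module of $H$ is therefore strong in $H[M]$.

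Conversely, suppose that a module $L$ of $H$ overlaps $K$. If $L\subseteq M$, then $K$ is not strong in $H[M]$. Otherwise $L$ overlaps $M$. The modules $M\cap L$ and $M\setminus L$ both meet $K$, and one of them meets $M\setminus K$. That one overlaps $K$.

(2) Let $q$ be the polynomial of $H/\mathcal P$. Exchanging traces one class at a time shows that $f=q((g_L)_{L\in\mathcal P})$. The chain rule gives the formula for $d(x,y)$. The $g_L$ are nonconstant and have disjoint sets of variables, so they are algebraically independent. The substitution therefore preserves equalities and non-equalities, and Lemma 3.1(4) applies. ∎

**Lemma 3.5.** *Let $\mathcal L$ be a module tree, and suppose that a full module tree is given for each of its quotients. Replace each vertex of these quotients by the set it represents. The resulting sets, together with $\mathcal L$, form a full module tree of $H$.*

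*Proof.* They form a module tree by Lemma 3.4. Let $N\notin\mathcal L$ be strong, and let $P$ be the smallest member of $\mathcal L$ containing it. Since $N$ overlaps no child of $P$, it is a union of children of $P$. By Lemma 3.4, these children form a strong module of the quotient at $P$. ∎

### 3.3. Twins, sums and products

Distinct vertices $x,y$ are *twins* if $\{x,y\}$ is a module. By Proposition 3.2(1), being equal or twins is an equivalence relation, and its classes are modules.

**Lemma 3.6.** *Distinct vertices $x,y$ are twins if and only if one of $f_x$, $xf_x$, $(x+1)f_x$ equals one of $f_y$, $yf_y$, $(y+1)f_y$. If they are twins and lie in a common edge, then $(x+a)f_x=(y+b)f_y$ for some $a,b\in\{0,1\}$.*

*Proof.* Sufficiency follows from Lemma 3.1(3). If $M=\{x,y\}$ is a module, then $g_M$ is either $x+y$ or $(x+a)(y+b)-ab$ with $a,b\in\{0,1\}$. In the first case, no edge contains both vertices and $f_x=f_y$. In the second case, $(x+a)f_x=(x+a)(y+b)h_M=(y+b)f_y$. ∎

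A hypergraph is a *sum* if all its edges are singletons. It is a *product* if
$$f=\prod_{y\in V}(y+b_y)-\beta,\qquad\text{where } b_y\in\{0,1\}\text{ and }\beta=\prod_{y\in V} b_y .$$
Equivalently, the edges of a product are all the nonempty supersets of $\{y:b_y=0\}$. Sums and products are thus recognized in linear time, by intersecting and counting the edges. The dissimilarity $d$ is constantly $0$ on a sum and constantly $1/(f+\beta)$ on a product.

**Lemma 3.7.** *If $|V|\geq2$ and every nonempty subset of $V$ is a module, then $H$ is a sum or a product.*

*Proof.* All pairs are mmodules, so $d$ has a constant value $\Delta$. If $\Delta=0$, then $H$ is a sum.

Otherwise any two vertices lie in a common edge. By Lemma 3.6, $f_x$ is divisible by a factor $y+b_{xy}$ for each $y\ne x$. Hence $f_x=\prod_{y\ne x}(y+b_{xy})$. Then $\Delta=d(x,y)=1/((y+b_{xy})f_y)$, so $b_{xy}$ does not depend on $x$. The derivatives of $f$ are therefore those of a product, and $f(0)=0$. ∎

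## 4. Linear-time subroutines

In this section, we give the subroutines used by the algorithm.

### 4.1. Testing a laminar family

Let $\mathcal L$ be a laminar family of nonempty sets containing all singletons. A member $N$ is *good* if every member contained in $N$, including $N$ itself, is a module.

**Lemma 4.1.** *The good members of $\mathcal L$, and the quotients at all non-singleton good members, can be computed in $O(\|H\|)$ time. In particular, so can the quotient of $H$ by a given partition into modules.*

*Proof.* Order $V$ so that all members of $\mathcal L$ are intervals. Then $A\cap N$ is a block of consecutive letters of the edge $A$.

Working from the leaves upward, we choose a trace $t_N$ of each member $N$. We also build the list $R(N)$ of the edges with $A\cap N=t_N$, with the position of this block in each edge. This is immediate for singletons.

Suppose that the children of $N$ have been processed. Call an edge *canonical for $N$* if it meets $N$ and meets each child $K$ in either $\varnothing$ or $t_K$. Its *pattern* is the set of children that it meets. Scanning the lists of the children from left to right gives, for each edge occurring in them, its blocks of the form $t_K$. The edge is canonical exactly when these blocks are adjacent and the letters just before and after them, if any, are outside $N$.

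Let $K_0$ be a child with a shortest list. If no canonical edge meets $K_0$, discard $N$ and its ancestors. Otherwise choose such an edge $A_0$ and set $t_N=A_0\cap N$. Then $R(N)$ consists of the canonical edges with the same pattern as $A_0$.

Processing $N$ takes time $O(\sum_K|R(K)|)$, where $K$ runs over its children. Moreover,
$$|R(N)|\le|R(K_0)|\le\tfrac12\sum_K|R(K)|.$$
The lists of the singletons have total length $\|H\|$. Summing the inequality shows that all lists together have length at most $2\|H\|$.

Now name, in one batch, all patterns and all contexts $A\setminus N$ with $A$ canonical for $N$. The patterns are explicit words of total length $O(\|H\|)$, and the contexts are covered by Lemma 2.3.

Suppose that all children of $N$ are good. Any edge meeting $N$ can be made canonical by exchanging traces, without changing its context or the children that it meets. Hence $N$ was not discarded. The same exchanges show that $N$ is a module exactly when every pattern occurs with every context. A canonical edge is determined by its pattern and its context. So $N$ is good if and only if the number of canonical edges is the product of the numbers of distinct patterns and distinct contexts. In that case, the patterns are the edges of the quotient at $N$.

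For the last assertion, apply the result to the family consisting of the singletons, the classes and $V$. ∎

**Lemma 4.2.** *The twin classes can be computed in $O(\|H\|)$ time.*

*Proof.* By Lemma 2.3, we can name all sets $A$ and $A\setminus\{x\}$ with $x\in A\in E$. Each polynomial in Lemma 3.6 then becomes a sorted list of names, and these lists have total length $O(\|H\|)$. Sort the lists and join the vertices that share a list. The connected components are the twin classes. ∎

**Lemma 4.3.** *Given a full module tree, the modular decomposition tree and its quotients can be computed in $O(\|H\|)$ time.*

*Proof.* Compute the quotients of the given tree by Lemma 4.1. Let $N\ne V$ be a non-singleton member with parent $P$. If the quotient at a member is a sum or a product, then $d$ is constant on the pairs taken from two different children. Call this constant the *value* of the member.

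We claim that $N$ is not strong if and only if $N$ and $P$ have values and these values are equal.

Suppose that $N$ is not strong. Then it is a union of children of a degenerate strong module $T\neq N$. The given tree contains $T$ and the children of $T$. Hence $P\subseteq T$, and all children of $N$ and of $P$ in the given tree are unions of children of $T$. By Lemmas 3.4 and 3.7, the members $N$, $P$ and $T$ have values, and these coincide.

Conversely, suppose that the values are equal. Take a child $K$ of $N$ and a sibling $K'$ of $N$. Then $K\cup K'$ is an mmodule overlapping $N$. This proves the claim.

The value is zero exactly for sums. Suppose that both quotients are products, with constants $\beta_N$ and $\beta_P$. Let $b_N$ be the constant attached to the vertex $N$ of the quotient at $P$. We may compare the values inside $H[P]$, since passing to $H$ divides both by $h_P$. There, the contexts of $N$ have the polynomial $h=(g_P+\beta_P)/(g_N+b_N)$, and the two values are
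$$\frac{1}{(g_N+\beta_N)h}\qquad\text{and}\qquad\frac{1}{g_P+\beta_P}.$$
They are equal exactly when $\beta_N=b_N$.

Thus each member is tested in constant time once the quotients are classified. Delete the members that are not strong and apply Lemma 4.1 again. ∎

### 4.2. Factors

In this subsection, $R$ is a nonempty family of sets, which may contain the empty set. Lemma 2.3 applies to such families as well. A vertex *varies in $R$* if it belongs to some but not all members of $R$.

Since $f_R$ is multilinear, its irreducible factors have pairwise disjoint sets of variables, called their *supports*. Comparing coefficients shows that each factor can be scaled to be the polynomial of a family. We always use this scaling.

A *nontrivial factor* is an irreducible factor that is not a single variable. It has at least two terms, so there are at most $\log_2|R|$ nontrivial factors. Their supports partition the vertices that vary in $R$. The family of a factor consists of the intersections of the members of $R$ with its support. Hence these families have total size at most $\|R\|$.

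**Lemma 4.4.** *Let $F_1,\dots,F_k$ be irreducible polynomials of families, each with at least two terms. Assume that their supports $W_i\subseteq\bigcup R$ are disjoint, that their total size is $O(\|R\|)$, and that $k\le\log_2|R|$. In $O(\|R\|+1)$ time one can decide which $F_i$ divide $f_R$, and compute all the sets*
$$V_{F_i}=\Big\{x\in\bigcup R: F_i\text{ divides }\partial_xf_R\Big\}.$$

*Proof.* An *$i$-fiber* is a maximal set of members of $R$ that agree outside $W_i$. It is *complete* if the intersections of its members with $W_i$ are exactly the terms of $F_i$. Then $F_i$ divides $f_R$ if and only if all $i$-fibers are complete. Similarly, $x\in V_{F_i}$ if and only if $x\notin W_i$ and every member containing $x$ lies in a complete $i$-fiber.

Order the vertices so that each $W_i$ is an interval. There are at most $\|R\|$ pairs $(A,i)$ with $A\cap W_i\ne\varnothing$. Use Lemma 2.3 to name the sets $A\setminus W_i$ for these pairs, together with the members of $R$. Group the pairs by $i$ and by name. Add to each group the member of $R$ having that name, if there is one. This gives all fibers except those consisting of a single member disjoint from $W_i$, which are not complete. Radix sorting the sets $A\cap W_i$ together with the terms of the $F_i$ tells which fibers are complete.

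Store for each $A$ the indices $i$ for which its fiber is complete, as a $k$-bit mask in one machine word. Intersect the masks of all members, and, for each $x$, the masks of the members containing $x$. In the mask of $x$, clear bit $i$ if $x\in W_i$. The resulting mask has at most $\log_2\deg(x)$ ones, because the corresponding factors all divide $\partial_xf_R$. These ones can be listed using a table with $2^k\le|R|$ entries. ∎

**Lemma 4.5.** *The nontrivial factors of $f_R$ can be computed in $O(\|R\|+1)$ time.*

*Proof.* If $|R|=1$, there are none. Otherwise choose a varying vertex $z$, and split $R$ into the members that contain $z$ and those that do not. Let $R'$ be the part of smaller size, and factor $f_{R'}$ recursively.

Every nontrivial factor of $f_R$ not involving $z$ is a nontrivial factor of $f_{R'}$. Lemma 4.4 selects these factors. One nontrivial factor of $f_R$ remains, namely the one involving $z$. Its support consists of the varying vertices not yet covered, and its family is obtained by intersecting the members of $R$ with this support. Since $\|R'\|\le\|R\|/2$, the total time is linear. ∎

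## 5. Confined modules

In this section, we cut a hypergraph along confined modules, so that in each resulting piece the proper confined modules contain only pendant vertices.

For a vertex $x$, let $\operatorname{var}(x)$ be the set of vertices that vary in the family of edges containing $x$. For a module $M$, let $\operatorname{var}(M)$ be the set of vertices that vary in its contexts. By Definition 2.1,
$$\operatorname{var}(x)\setminus M=\operatorname{var}(M)\qquad\text{for every }x\in M.\tag{5.1}$$
A module $M$ is repeated exactly when $\operatorname{var}(M)\neq\varnothing$. Hence a repeated module contains no pendant vertex, and every module contained in it is repeated.

Let $\Gamma$ be the digraph on $V$ with an arc $z\to x$ whenever $z\in\operatorname{var}(x)$. A set $X$ is *closed* if $\operatorname{var}(x)\subseteq X$ for all $x\in X$. The *closure* $\operatorname{cl}(x)$ is the smallest closed set containing $x$. It consists of the vertices from which $x$ can be reached. By (5.1), confined modules are closed.

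The digraph $\Gamma$ may be too large to construct, but a sparse subgraph is enough. Call $H$ *separated* if no two vertices belong to exactly the same edges.

**Lemma 5.1.** *If $H$ is separated, then a subgraph $\Gamma'$ of $\Gamma$ with the same closed sets can be constructed in $O(\|H\|)$ time.*

*Proof.* Order the vertices by nonincreasing degree, and fix an edge $A_x\ni x$ for each $x$. We take two kinds of arcs.

(a) If $z$ immediately follows $x$ in some edge, add $z\to x$. This is an arc of $\Gamma$. Indeed, if $z$ belonged to all edges containing $x$, then $\deg z\le\deg x$ would force both vertices to belong to the same edges.

(b) For each $x$ and each edge $B\ni x$ other than $A_x$, let $P$ be the longest common prefix of $A_x$ and $B$. For each of the at most two letters $z$ that immediately follow $P$ in $A_x$ or in $B$, add $z\to x$ provided that $z\in A_x\triangle B$. This is also an arc of $\Gamma$.

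There are $O(\|H\|)$ prefix queries and membership tests. The tests are grouped by edge and answered by marking the vertices of that edge.

Let $X$ be closed in $\Gamma'$. By (a), $X$ meets each edge in a suffix. Let $x\in X$, and let $B$ and $P$ be as in (b). We show that $A_x\setminus X=B\setminus X$, which gives $\operatorname{var}(x)\subseteq X$.

If $P$ meets $X$, then both differences are the same prefix of $P$. Otherwise $x\notin P$, so both edges have a letter after $P$. Call these letters $a$ and $b$, with $a$ earlier than $b$ in the order. The letter $a$ belongs to only one of the two edges, so $a\in X$ by (b). If $b$ belongs to only one of them, then $b\in X$ for the same reason. If $b$ belongs to both, then it comes after $a$ in an edge, and again $b\in X$. Both differences are then equal to $P$. ∎

**Lemma 5.2.** *If $H$ is separated, then the closures are confined modules and form a laminar family.*

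*Proof.* Let $M=\operatorname{cl}(x)$. The edges containing a given vertex of $M$ agree outside $M$. The two ends of an arc lie in a common edge, and $M$ is connected by arcs. Hence all edges meeting $M$ agree outside $M$, so $M$ is a confined module.

Suppose that $M$ overlaps another closure $M'$. Then $x\notin M'$. A path from $M\cap M'$ to $x$ stays in $M$, and it leaves $M'$ along an arc with head $u\in M\setminus M'$. Thus $u$ belongs to the unique context of $M'$. Symmetrically, some $u'\in M'\setminus M$ belongs to the unique context of $M$. Every edge containing $u$ meets $M$ and therefore contains $u'$, and conversely. This contradicts the assumption that $H$ is separated. ∎

**Definition 5.3 (Reduced hypergraphs).** A hypergraph $Q$, given with an ordering $p_1,\dots,p_s$ of its non-pendant vertices, is *reduced* if:

- **(R1)** every confined module other than $V(Q)$ consists of pendant vertices;
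- **(R2)** for each $i>1$, the set $\operatorname{var}(p_i)$ contains some $p_j$ with $j<i$.

**Proposition 5.4.** *In $O(\|H\|)$ time one can compute a module tree of $H$ whose quotients are reduced, together with these quotients and their orderings. Over all quotients, the degrees of the non-pendant vertices sum to at most $\|H\|$.*

*Proof.* Group the vertices that belong to the same edges. Each group is a module with a single trace, so the quotient at a non-singleton group has only pendant vertices and is reduced. The quotient of $H$ by the groups is separated, and contracting a group preserves its degree. By Lemma 3.4, we may assume that $H$ is separated.

Take the tree formed by $V$, the singletons and the closures. The closures correspond to the strong components of $\Gamma'$. By Lemma 5.2, the components reachable from a component $S$ form a chain. The next larger closure after that of $S$ therefore belongs to the out-neighbor of $S$ that comes first in a topological order. This gives the tree, and Lemma 4.1 gives its quotients.

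A child that is a closure has one context, so it is a pendant vertex of the quotient at its parent. If $V$ is not a closure, then all its children are closures, and the quotient at $V$ is reduced.

Let $M$ be a non-singleton closure, $S$ its strong component, and $Q$ the quotient at $M$. The children of $M$ are smaller closures and the singletons of $S$. So all non-pendant vertices of $Q$ lie in $S$, and their degrees are at most their degrees in $H$. The components are disjoint, which proves the bound on degrees.

If $|S|=1$, then (R2) is vacuous. Suppose that $|S|\ge2$. For $x,z\in S$, the relation $z\in\operatorname{var}(x)$ is the same in $Q$ as in $H$. Thus no vertex of $S$ is pendant in $Q$, and a search of $\Gamma'[S]$ from any vertex gives an ordering satisfying (R2).

To prove (R1), let $K$ be a confined module of $Q$ containing a non-pendant vertex $x$. The context of $K$ is contained in at least two edges, so it contains no pendant vertex and lies in $S$. Let $K^*\subseteq M$ be the set represented by $K$. All edges of $H$ meeting $K^*$ agree on $M\setminus K^*$. They also agree outside $M$, because $M$ is confined. Hence $K^*$ is closed, and it contains $\operatorname{cl}(x)=M$. Thus $K=V(Q)$. ∎

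**The running example.** The strong components for $H_0$ are $\{1,\dots,6\}$, $\{9\}$ and $\{7,8\}$. The closures are $\{1,\dots,6\}$, $\{9\}$ and the whole vertex set. The two quotients are $Q_0$ and a path on four vertices.

## 6. Repeated modules

In this section, $Q$ is a reduced hypergraph with polynomial $f$ and at least two non-pendant vertices, and $p=p_1$. We assign a pivot to every non-pendant vertex. The aim is that all vertices of a repeated module receive the same pivot, lying outside that module. Keeping only the edges on one side of the pivot then halves the degrees and preserves the module.

### 6.1. Modules avoiding $p$

Extend the ordering $p_1,\dots,p_s$ by placing the pendant vertices last. For a non-pendant vertex $x\ne p$, let $\rho(x)$ be the first element of $\operatorname{var}(x)$. By (R2), $\rho(x)$ precedes $x$.

**Lemma 6.1.** *On a repeated module $K$ not containing $p$, the function $\rho$ is constant and its value lies outside $K$.*

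*Proof.* Let $x$ be the first vertex of $K$. Then $\rho(x)$ precedes all of $K$, so by (5.1) it is the first element of $\operatorname{var}(K)$. For every $y\in K$ we have $\operatorname{var}(K)\subseteq\operatorname{var}(y)\subseteq\operatorname{var}(K)\cup K$. Hence $\rho(y)=\rho(x)$. ∎

In the language of [9], every repeated copoint at $p$ lies in one fiber of $\rho$.

### 6.2. Modules containing $p$

Since $p$ is not pendant, $f_p$ has a nontrivial factor. Among these factors, choose $F$ so that the set
$$U=V_F=\{x:F\text{ divides }f_x\}$$
has maximum cardinality. Let $W$ be the support of $F$. Then $p\in U$ and $U\cap W=\varnothing$. Moreover, $W\subseteq\operatorname{var}(x)$ for every $x\in U$. We say that $U$ *splits* a set if that set meets both $U$ and its complement.

**Lemma 6.2.** *If $U$ splits a repeated strong module $N$, then $N$ is degenerate and $U$ splits none of its children.*

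*Proof.* We first observe that
$$U\text{ splits no module }K\text{ with }W\not\subseteq K.\tag{6.1}$$
Indeed, $f_x=(g_K)_xh_K$ for $x\in K$. The irreducible polynomial $F$ involves a variable outside $K$. So it divides $f_x$ exactly when it divides $h_K$, and this does not depend on $x$.

It follows that $W\subseteq N$. We next show that $U\not\subseteq N$. Since $N$ is repeated, $h_N$ has a nontrivial factor $F'$, and $F'$ divides $f_x$ for all $x\in N$. If $U\subseteq N$, then $F'$ is a nontrivial factor of $f_p$ with $V_{F'}\supseteq N\supseteq U\cup W$. This contradicts the choice of $F$.

Take $w\in U\setminus N$. Then
$$f_w=(k_N)_w+g_N\,(h_N)_w=FG,$$
where $G$ involves no variable of $W$ because $f_w$ is multilinear. Since $f_w$ involves the variables of $W\subseteq N$, we have $(h_N)_w\neq0$. Set all variables outside $N$ equal to $1$. We obtain
$$c+\gamma g_N=FG',\qquad\text{with }c\in\mathbb R,\quad\gamma>0,\quad G'\in\mathbb R[N\setminus W].$$
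The set $N\setminus W$ is nonempty, since it contains $N\cap U$. By Lemma 3.1(2), both $W$ and $N\setminus W$ are modules of $Q[N]$, hence of $Q$.

By Corollary 3.3, $N$ is degenerate and each child lies in $W$ or in $N\setminus W$. A child in $W$ is disjoint from $U$. A child in $N\setminus W$ is not split, by (6.1). ∎

### 6.3. Halving the degrees

Fix $z_0\in W$. The *pivot* of a non-pendant vertex $x$ is
$$\pi(x)=\begin{cases}z_0&\text{if }x\in U,\\ \rho(x)&\text{otherwise.}\end{cases}$$
In both cases $\pi(x)\in\operatorname{var}(x)$. Put $b(x)=1$ if $\pi(x)$ belongs to at most half of the edges containing $x$, and $b(x)=0$ otherwise.

**Definition 6.3 (Pivot classes).** A *pivot class* is a maximal set $C$ of non-pendant vertices having the same pair $(\pi(x),b(x))=(z,b)$. The hypergraph $Q_C$ has vertex set $C$. Its edges are the distinct nonempty sets $A\cap C$, where $A$ runs over the edges of $Q$ with $|A\cap\{z\}|=b$.

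Note that $z\notin C$. Since $z\in\operatorname{var}(x)$ for all $x\in C$, the edges of $Q_C$ cover $C$.

**Proposition 6.4.** *The pivot classes and the hypergraphs $Q_C$ can be computed in $O(\|Q\|)$ time. They have the following properties.*

1. *$\sum_C\|Q_C\|$ is at most half the sum of the degrees of the non-pendant vertices of $Q$.*
2. *Every module $K$ of $Q$ contained in a pivot class $C$ is a module of $Q_C$, and $Q_C[K]=Q[K]$.*
3. *Every repeated strong module either lies in a pivot class, or is degenerate and has each of its children in a pivot class.*

*Proof.* The choice of $b(x)$ gives $\deg_{Q_C}(x)\le\frac12\deg_Q(x)$ for $x\in C$. This proves (1).

For (2), let $(z,b)$ be the pair of $C$. We have $z\notin K$, so $z\in\operatorname{var}(K)$ by (5.1). Thus some context $D$ of $K$ satisfies $|D\cap\{z\}|=b$. The edges of $Q_C$ meeting $K$ are exactly the sets $T\cup(D\cap C)$, where $T$ is any trace of $K$ and $D$ is any such context.

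For (3), by Lemma 6.2 it suffices to show that a repeated module $K$ not split by $U$ lies in a pivot class. If $K\subseteq U$, then $\pi$ equals $z_0\notin K$ on $K$. Otherwise $K\cap U=\varnothing$, so $p\notin K$ and Lemma 6.1 applies. In both cases, $\pi$ has a constant value $z\notin K$ on $K$. For $x\in K$, the proportion of the edges through $x$ that contain $z$ equals the proportion of the contexts of $K$ that contain $z$. So $b$ is constant on $K$ too.

It remains to bound the time. Lemma 4.5 factors $f_p$, and Lemma 4.4 gives the sets $V_{F'}$ for all its nontrivial factors $F'$. This determines $U$ and $W$.

To find $\rho(x)$, fix an edge $A_x\ni x$ and observe that $\operatorname{var}(x)=\bigcup_{B\ni x}(A_x\triangle B)$. The first element of each nonempty set $A_x\triangle B$ is found by one prefix query.

Finally, scan the edges, marking the vertices of the current edge $A$. This decides whether $\pi(x)\in A$ for all non-pendant $x\in A$. One scan gives the values $b(x)$, and a second gives the edges of all the $Q_C$. Radix sorting removes duplicates. ∎

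**The running example.** In $Q_0$, use the natural order and write $x_i$ for the variable of vertex $i$. Then $p=1$ and
$$f_p=(x_2+x_3)(x_4+x_5+x_6).$$
The first factor gives the set $\{1\}$, and the second gives $U=\{1,2,3\}$. Take $z_0=4$. The pivot classes are $\{1,2,3\}$, with pair $(4,1)$, and $\{4,5,6\}$, with pair $(1,1)$. Their hypergraphs have edges $12,13,23$ and $4,5,6$, respectively. Their total size is $9$, while $\|Q_0\|=31$.

## 7. A divide-and-conquer algorithm

In this section, we combine the two reductions and prove the main result.

### 7.1. The algorithm

Let $\mathcal P$ be a partition of a hypergraph $Q$ into modules. We write $\mathcal P^+$ for the partition obtained by merging each twin class of $Q/\mathcal P$. Its classes are again modules, by Lemma 3.4.

**Algorithm** $\operatorname{fullTree}(H)$.

1. If $H$ has one vertex, return the one-node tree.
2. Compute a module tree with reduced quotients (Proposition 5.4).
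3. For each quotient $Q$, do the following.
   - (a) If $Q$ has at least two non-pendant vertices, compute its pivot classes (Proposition 6.4) and call $\operatorname{fullTree}(Q_C)$ for each class $C$.
   - (b) Let $\mathcal L$ consist of the singletons of $Q$ and the members of the returned trees. Find the members of $\mathcal L$ that are good in $Q$ (Lemma 4.1). Let $\mathcal P_0$ be the partition formed by the maximal good members.
   - (c) Compute $\mathcal P_1=\mathcal P_0^+$ and $\mathcal P_2=\mathcal P_1^+$ (Lemmas 4.1 and 4.2).
   - (d) Let $\mathcal T_Q$ consist of the good members, the classes of $\mathcal P_1$ and $\mathcal P_2$, and $V(Q)$.
4. Combine the trees $\mathcal T_Q$ as in Lemma 3.5 and return the result.

### 7.2. Correctness and complexity

**Lemma 7.1.** *Let $\mathcal P$ be a partition into modules and let $N$ be a strong module. Suppose that $N$ is partitioned into sets $N_1,\dots,N_r$, each lying in a class of $\mathcal P$, such that every nonempty union of them is a module. Then $N$ lies in a class of $\mathcal P^+$.*

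*Proof.* If $N$ does not lie in a class of $\mathcal P$, then it is a union of classes, because it is strong. Each of these classes is a union of sets $N_i$. Any two of them therefore have a module as their union, so they are twins in the quotient. ∎

**Proposition 7.2.** *If the recursive calls in step 3(a) return full module trees, then $\mathcal T_Q$ is a full module tree of $Q$.*

*Proof.* By construction, $\mathcal T_Q$ is a module tree. We prove three claims.

**Claim 1.** *Let $K$ be a module of $Q$ contained in a pivot class $C$. Every strong module of $Q$ properly contained in $K$ is a good member of $\mathcal L$. If $K$ is strong, then it lies in a class of $\mathcal P_1$.*

By Proposition 6.4(2) and Lemma 3.4(1), the hypergraphs $Q$ and $Q_C$ have the same modules contained in $K$, and the same strong modules properly contained in $K$. These strong modules belong to $\mathcal L$. Every member of $\mathcal L$ contained in $K$ is a module of $Q$, so it is good. This proves the first assertion.

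Suppose that $K$ is strong in $Q$. If it is also strong in $Q_C$, then it is a good member. Otherwise it overlaps a module $L$ of $Q_C$, and it is the disjoint union of the modules $K\cap L$ and $K\setminus L$. By Corollary 3.3, $K$ is degenerate in $Q$. Its children are good members, so Lemma 7.1 applies with $\mathcal P=\mathcal P_0$.

**Claim 2.** *Every strong module $N\neq V(Q)$ lies in a class of $\mathcal P_2$.*

We may assume that $|N|\ge2$. Suppose first that $N$ is repeated. Then $Q$ has at least two non-pendant vertices, so Proposition 6.4(3) applies. If $N$ lies in a pivot class, we use Claim 1. Otherwise $N$ is degenerate, and by Claim 1 each of its children lies in a class of $\mathcal P_1$. Lemma 7.1 then applies with $\mathcal P=\mathcal P_1$.

Suppose now that $N$ is confined. By (R1), its vertices are pendant, so the edges of $Q[N]$ partition $N$. Every nonempty subset of one such edge is a module of $Q[N]$, and so is every nonempty union of such edges.

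Each edge $T$ of $Q[N]$ is strong. Indeed, suppose that a module $L$ of $Q[N]$ meets $T$ and another edge $T'$, but does not contain $T$. Then $(T\setminus L)\cup(T'\cap L)$ is an edge meeting both $T$ and $T'$, which is impossible. By Lemma 3.4(1), $T$ is also strong in $Q$.

Lemma 7.1, applied to the singletons of $T$, places $T$ in a class of $\mathcal P_1$. Applied again to the edges of $Q[N]$, it places $N$ in a class of $\mathcal P_2$.

**Claim 3.** *Every strong module $N\ne V(Q)$ belongs to $\mathcal T_Q$.*

Let $j\le2$ be the least index for which $N$ lies in a class $T$ of $\mathcal P_j$. If $N=T$, we are done, so suppose that $N\subsetneq T$.

If $j=0$, then $T$ is a non-singleton good member. It is thus a module of $Q$ contained in a pivot class, and $N$ is good by Claim 1.

If $j>0$, then $N$ is a union of at least two classes of $\mathcal P_{j-1}$. Take such a class $K\subseteq N$ and a class $K'\subseteq T\setminus N$ of $\mathcal P_{j-1}$. They are twins in $Q/\mathcal P_{j-1}$, so $K\cup K'$ is a module overlapping $N$. This is a contradiction. ∎

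We can now state the main result.

**Theorem 7.3.** *The modular decomposition tree of a hypergraph $H$, with all its quotients and the type of each node, can be computed deterministically in $O(\|H\|)$ time and space.*

*Proof.* By Propositions 5.4 and 6.4(1), the hypergraphs $Q_C$ passed to the recursive calls of $\operatorname{fullTree}(H)$ have total size at most $\|H\|/2$. In particular, the recursion terminates. By induction, Proposition 7.2 and Lemma 3.5 show that $\operatorname{fullTree}(H)$ returns a full module tree.

Steps 2 and 4 take $O(\|H\|)$ time. Apart from the recursive calls, step 3 takes $O(\|Q\|)$ time for each quotient $Q$. These quotients have total size $O(\|H\|)$, by Lemma 4.1. Let $c\|H\|$ bound all this nonrecursive work. The instances at depth $i$ of the recursion have total size at most $2^{-i}\|H\|$, so the running time is at most
$$\sum_{i\ge0}c\,2^{-i}\|H\|=2c\|H\|.$$

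Lemma 4.3 extracts the modular decomposition tree and its quotients. By Lemma 3.7, a node is degenerate exactly when its quotient is a sum or a product. ∎

**The running example.** The recursive calls for $Q_0$ return the non-singleton sets $\{1,2,3\}$ and $\{4,5,6\}$. Only the first is good, so $\mathcal P_0=\{\{1,2,3\},\{4\},\{5\},\{6\}\}$. The vertices $4$ and $5$ are twins in $Q_0/\mathcal P_0$, and $\mathcal P_1$ supplies the module $\{4,5\}$. Together with the closure $\{1,\dots,6\}$, this gives the whole tree of $H_0$.

### 7.3. Monotone Boolean functions

Let $\varphi$ be a nonconstant monotone Boolean function depending on all its variables. A nonempty set $M$ of variables is *modular* if
$$\varphi(x)=\psi\big(\gamma(x_M),x_{V\setminus M}\big)$$
for some Boolean functions $\gamma$ and $\psi$. The modular sets of $\varphi$ are exactly the modules of the hypergraph of its prime implicants [4, 6]; see also [5, 22]. The modules of a coherent system given by its minimal path sets, and the committees of a simple game given by its minimal winning coalitions, are the same objects.

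**Corollary 7.4.** *Given the prime implicants of $\varphi$, of total length $\ell$, the tree representing all modular sets of $\varphi$ can be computed in $O(\ell)$ time. In the same time, one can decide whether $\varphi$ is read-once and, if it is, construct a read-once formula.*

*Proof.* The first assertion is Theorem 7.3.

In the hypergraph of prime implicants, no edge contains another. This property passes to the traces of modules and to quotients. So every quotient that is a product consists of a single edge. If no node is prime, labeling sums by $\vee$ and products by $\wedge$ gives a read-once formula for $\varphi$.

Conversely, take a read-once formula with binary gates. Expanding it by distributivity gives exactly the prime implicants. Hence the variable sets of its subformulas form a module tree. The quotients of this tree have two vertices, so the tree is full by Lemma 3.5. Every non-singleton strong module is then the disjoint union of two modules, and it is degenerate by Corollary 3.3. ∎

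## 8. Conclusion

We have shown that the standard modular decomposition of a hypergraph can be computed in deterministic linear time, which answers the question left open in [17]. The algorithm treats a module according to its number of contexts. Modules with one context are handled through reachability in a sparse digraph. Modules with several contexts occur in several copies, so one can discard at least half of the incidences and still recover them recursively. As a special case, the bound for recognizing read-once functions from their prime implicants drops from $O(n\ell)$ to $O(\ell)$.

Two questions remain. Corollary 7.4 assumes that the input lists exactly the prime implicants, and we do not know whether the same bound holds for a monotone DNF with redundant terms. We also do not know whether the different decomposition of [7] can be computed in linear time.
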